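\documentclass[a4paper,12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}

\newcommand{\R}{\mathbf{R}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\dv}{\operatorname{div}}
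\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title{Global well-posedness for the two dimensional generalised hyperbolic Anderson model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the wave equation on the two dimensional torus with a spatial white noise that is multiplied by a nonlinear function of the solution. After a logarithmic renormalisation, smooth approximations converge almost surely, for all times and for all initial data in $H^s\times H^{s-1}$ with $s<1$ close to $1$. Convergence also holds on the plane, with no growth condition on the data. Earlier results for this equation require the noise to act linearly.

The proof adapts an integration by parts scheme introduced by Chen, Fehrman and Xu for parabolic homogenisation. It leaves one ill-defined product, which we control by a random matrix bound near the light cone. The same integration by parts produces a coercive renormalised energy. Smooth data generally have infinite energy, and we reach them through a nonlinear smoothing estimate.
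\end{abstract}

\tableofcontents

\section{Introduction}

This article constructs global solutions to the generalised hyperbolic Anderson model on $\T^2=(\R/2\pi\Z)^2$. Formally, this is the wave equation
\begin{equation}\label{e:formal}
\partial_t^2u=\Delta u+g(u)\big(\xi-\infty\cdot g'(u)\big)-\mu u^3\;,\qquad (u,\partial_tu)|_{t=0}=(u_0,u_1)\;,
\end{equation}
where $u$ is real valued and $\xi$ is a white noise on $\T^2$ that does not depend on time. The difficulty lies in the product $g(u)\xi$. We keep the cubic term so that \eqref{e:formal} contains the equation with $g(u)=u$ studied in \cite{GUZ,Zac}.

\begin{assumption}\label{a:g}
The function $g:\R\to\R$ is of class $C^3$, its derivatives $g'$, $g''$, $g'''$ are bounded, and $\mu\ge0$.
\end{assumption}

To give a meaning to \eqref{e:formal}, fix a real smooth function $\rho$ of integral one, supported in the unit ball of $\R^2$. For $\delta\in(0,1]$, let $\xi_\delta=\delta^{-2}\rho(\cdot/\delta)*\xi$ and consider
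\begin{equation}\label{e:reg}
\partial_t^2u_\delta=\Delta u_\delta+g(u_\delta)\big(\xi_\delta-C_\delta\,g'(u_\delta)\big)-\mu u_\delta^3\;,\qquad (u_\delta,\partial_tu_\delta)|_{t=0}=(u_0,u_1)\;.
\end{equation}
Let $Y$ be the mean zero function such that $-\Delta Y$ equals $\xi$ minus its average, and define $Y_\delta$ from $\xi_\delta$ in the same way. We choose
\begin{equation}\label{e:C}
C_\delta=\E|\nabla Y_\delta(0)|^2=\frac1{4\pi^2}\sum_{k\in\Z^2\setminus\{0\}}\frac{|\hat\rho(\delta k)|^2}{|k|^2}\;.
\end{equation}
Write $\cH^s=H^s\times H^{s-1}$. For $\frac23\le s\le1$, the nonlinearity in \eqref{e:reg} is Lipschitz from bounded subsets of $H^s$ to $L^2$. Hence \eqref{e:reg} has a unique local solution in $\cH^s$, which continues as long as its norm stays finite. Our main result is the following.

\begin{thm}\label{thm:main}
There exists $s_0<1$ such that, under Assumption~\ref{a:g} and for every $s\in(s_0,1)$, the following statements hold almost surely.
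\begin{enumerate}
\item For all $(u_0,u_1)\in\cH^s$, the solutions of \eqref{e:reg} are global. As $\delta\to0$, the pair $(u_\delta,\partial_tu_\delta)$ converges in $C([-T,T];\cH^s)$ for every $T>0$, uniformly over bounded sets of initial data. The limit $(u,\partial_tu)$ does not depend on $\rho$.
\item The maps $(u_0,u_1)\mapsto(u(t),\partial_tu(t))$ form a one-parameter group on $\cH^s$. They are Lipschitz on bounded sets, locally uniformly in $t$. The limit is the unique solution in the sense of Definition~\ref{d:sol}.
\item The set of data with $u_1\in L^2$ and $\nabla u_0-g(u_0)\nabla Y\in L^2$ is invariant, and the renormalised energy \eqref{e:energy} is conserved on it.
\end{enumerate}
\end{thm}

\begin{proof}
We deduce the theorem from the results of Sections~\ref{sec:local}--\ref{sec:stochastic}. Fix $0<\kappa<\min(10^{-3},1-s)$. For dyadic $m\ge8$, let $\Upsilon_\delta=(X_\delta,\zeta_\delta,Z_\delta)$ be the enhanced noise \eqref{e:lift}. By Theorem~\ref{thm:stochastic}, almost surely there are $m$ and $M$ such that all $\Upsilon_\delta$ lie in the set $\cY_M$ of Definition~\ref{d:noise}. They converge to a limit $\Upsilon=(X,\zeta,Z)$ that does not involve $\rho$.

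By Lemma~\ref{lem:Gamma}, the data $u_0-g(u_0)\prec X_\delta+i\jb{\nabla}^{-1}u_1$ converge in $H^s$, uniformly over bounded subsets of $\cH^s$. By Theorem~\ref{thm:global}, the corresponding solutions $\psi_\delta$ of \eqref{e:psi} are global and converge in $C([-T,T];H^s)$ to the solution $\psi$ driven by $\Upsilon$. Theorem~\ref{thm:local} identifies
\[
(u_\delta,\partial_tu_\delta)=\big(\Gamma_{X_\delta}(\operatorname{Re}\psi_\delta),\ \jb{\nabla}\operatorname{Im}\psi_\delta\big)
\]
as long as $u_\delta$ exists. Another use of Lemma~\ref{lem:Gamma} shows that $u_\delta$ is global and converges. The second claim follows from uniqueness and the Lipschitz bound in Theorem~\ref{thm:global}.

Finally, $Y-X$ is smooth, and the term $\Lambda g(u)$ in \eqref{e:A} lies in $L^2$ by \eqref{e:Lambda_bound}. So the two conditions in the third claim say exactly that $\psi(0)\in H^1$. The last statement of Theorem~\ref{thm:global} then applies.
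\end{proof}

The exceptional null set does not depend on the data. All data in $H^1\times L^2$ are covered, and they need not be adapted to the noise. The result extends to the whole plane.

\begin{cor}\label{cor:plane}
Let $\xi$ be white noise on $\R^2$, let $C_\delta=\frac1{2\pi}\log\frac1\delta$, and let $s\in(s_0,1)$. Almost surely, for all $(u_0,u_1)\in\cH^s_{\rm loc}(\R^2)$, the solutions of \eqref{e:reg} on $\R^2$ are global and converge in $C(\R;\cH^s_{\rm loc})$ as $\delta\to0$.
\end{cor}

\begin{proof}
The proof of Theorem~\ref{thm:main} applies to a square torus of any size. Convergence is also unaffected if one adds to $C_\delta$ a bounded family of constants that has a limit, since this only shifts $Z_\delta$.

On every such torus, the difference between the constant \eqref{e:C} and $\frac1{2\pi}\log\frac1\delta$ is a family of this kind. Indeed, the gradient of $k\mapsto|\hat\rho(\delta k)|^2|k|^{-2}$ is $O(|k|^{-3})$ uniformly in $\delta$. So, up to a convergent error, the sum can be replaced by
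\[
\frac1{4\pi^2}\int_{|k|\ge1}|\hat\rho(\delta k)|^2|k|^{-2}\,{\rm d}k=\frac1{2\pi}\log\frac1\delta+c_\rho+o(1)\;.
\]

For an integer $n\ge1$, periodise the restriction of $\xi$ to $[-4n,4n)^2$. Multiply the data by a smooth cutoff that equals one on the ball $B_{2n}$ and is supported in $B_{3n}$. By finite speed of propagation for \eqref{e:reg}, the resulting periodic solutions, restricted to $[-n,n]\times B_n$, patch together to the solution on $\R^2$. Each of them converges as $\delta\to0$.
\end{proof}

We point out the limits of the result.
\begin{enumerate}
\item The exponents are chosen to keep the proof short. We obtain local well-posedness for $\frac{99}{100}\le s<1$, and $s_0=1-\frac1{3100}$. Neither number should be sharp.
\item We do not treat white noise in three dimensions. Our argument uses that the noise is only slightly rougher than $\cC^{-1}$, and it uses the two dimensional Strichartz estimate.
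\item The operator has constant coefficients. We make no claim about homogenisation for \eqref{e:formal}.
\end{enumerate}

The parabolic counterpart of \eqref{e:formal} was one of the first equations solved by regularity structures \cite{Hai} and by para-controlled distributions \cite{GIP}. Global existence is now known on $\T^2$ \cite{CFW,SZZ1}, on $\R^2$ \cite{SZZ2}, and in finite volume throughout the subcritical regime \cite{ES}. These works use the gain of two derivatives under the heat flow, whereas the wave propagator gains only one.

For dispersive equations with spatial white noise, the existing theory concerns $g(u)=u$. The noise can then be absorbed into the Anderson Hamiltonian \cite{AC}, which is a fixed self-adjoint operator. Debussche and Weber \cite{DW} treated the Schr\"odinger equation using the exponential transform of \cite{HL}. The work closest to ours is that of Gubinelli, Ugurcan and Zachhuber \cite{GUZ}. They solved the cubic wave equation in dimensions two and three for data in the domain or the form domain of this operator. Later work gave finite speed of propagation and solutions on the whole space \cite{Zac}, Strichartz estimates \cite{MZ}, and an invariant Gibbs measure \cite{BDZ}. Linear equations with more regular noise are treated pathwise in \cite{CDST}. For nonlinear $g$, the linearised potential $g'(u)\xi$ depends on time and on the solution, so there is no fixed operator to work with.

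Wave equations with a nonlinear coefficient in front of the noise have been solved by It\^o calculus when the noise is white in time \cite{DF}, and by Young integration in one dimension \cite{QT}. See \cite{CLO} for recent pathwise results with multiplicative noise that is rough in time. The remainder equation for the hyperbolic sine-Gordon model has a similar form, with a time dependent noise whose spatial regularity is above $-\frac12$ in \cite{ORSW} and slightly below $-\frac12$ in \cite{Zin}. To our knowledge, no solution theory for \eqref{e:formal} with non-affine $g$ was available, even locally in time.

Our starting point is the work of Chen, Fehrman and Xu \cite{CFX} on periodic homogenisation for the parabolic model. They face two obstacles that also occur here: the commutator between the solution operator and the para-product does not smooth enough, and the remainder in the ansatz is too rough to be multiplied by the noise. Their remedy is to write the noise as the divergence of a flux, integrate by parts, and complete para-products to full products. We take this scheme from them, including the functional $\Lambda$ and the use of the chain rule in place of para-linearisation.

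We borrow three further ideas. The use of random operators as part of the enhanced noise goes back to \cite{Bou96,GKO}. The smallness of a random potential between two thin annuli in frequency appears in \cite{SSW,Bou02}. The passage below the energy space follows Bourgain's high--low method \cite{Bou98}.

\subsection*{Remarks on renormalisation and energy}

The constant \eqref{e:C} is the same as for the parabolic model. In both equations the roughest part of the solution looks like $g(u)Y$, and $Y$ solves an elliptic problem.

Equation \eqref{e:reg} is Hamiltonian, but this alone does not give global bounds for ordinary data. The energy stays finite in the limit when $\nabla u_0-g(u_0)\nabla Y\in L^2$. Since $\nabla Y\notin L^2$, this condition already fails for $u_0=0$ if $g(0)\ne0$. One therefore has to work below the energy space even to start the equation from rest.

\subsection*{Notations and definitions}

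We write $\jb{k}=(1+|k|^2)^{1/2}$, $\jb{\nabla}=(1-\Delta)^{1/2}$, $S(t)=e^{-it\jb{\nabla}}$ and $\cC^\alpha=B^\alpha_{\infty,\infty}(\T^2)$. The Littlewood--Paley blocks $P_N$ and the para-products are defined in Appendix~\ref{sec:app}. For an integer $j\ge1$, $\Pi_j$ is the Fourier projection onto the shell $\{j\le\jb{k}<j+1\}$. The operator norm on $L^2(\T^2)$ is $\|\cdot\|_{\rm op}$. Throughout,
\begin{equation}\label{e:exponents}
r=\tfrac1{100}\;,\qquad\sigma=1-r\;,\qquad b=\tfrac34\;,\qquad\eta=\tfrac1{12}\;,\qquad0<\kappa\le\tfrac1{1000}\;.
\end{equation}
We fix $\chi\in C_c^\infty((-2,2))$ with $\chi=1$ on $[-1,1]$.

With $\omega$ the frequency dual to time, the Fourier restriction norms are
\[
\|w\|_{\cX_\pm^{\gamma,\beta}}=\big\|\jb{k}^\gamma\jb{\omega\pm\jb{k}}^\beta\,\hat w(\omega,k)\big\|_{L^2(\R\times\Z^2)}\;.
\]
We write $\cX=\cX_+$, and $\cX^{\gamma,\beta}(I)$ for the space of restrictions to a time interval $I$. Complex conjugation exchanges $\cX_+$ and $\cX_-$.

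For $h\in\R\times\R^2$, let $D_hw=w(\cdot+h)-w$. Coefficients will be measured in the norms
\[
\|w\|_{\cM_q^\theta}=\|w\|_{L^q_tL_x^\infty}+\sup_{0<|h|\le1}|h|^{-\theta}\|D_hw\|_{L^q_tL^\infty_x}\;.
\]
By H\"older's inequality, $\cM^\theta_{q_1}\cdot\cM^\theta_{q_2}\subset\cM^\theta_q$ when $\frac1q=\frac1{q_1}+\frac1{q_2}$. For functions supported in $|t|\le2$, one may lower $q$.

\subsection*{Organisation of the article}

Section~\ref{sec:overview} derives the equation that we solve. Section~\ref{sec:local} proves local well-posedness and nonlinear smoothing for a fixed enhanced noise. Section~\ref{sec:global} proves the global bounds. The probabilistic estimates are in Section~\ref{sec:stochastic}, and the appendix states the standard estimates that we use.

\section{Overview of the strategy}\label{sec:overview}

In this section the noise is smooth, so that all identities are exact. Let $u$ solve \eqref{e:reg} with noise $\xi$ and constant $C$. Write
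\[
\xi=-\Delta X+\zeta\;,\qquad Z=|\nabla X|^2-C\;,
\]
where $X$ has no Fourier modes with $|k|<8$ and $\zeta$ collects the low modes of $\xi$. Set
\[
f=g(u)\;,\qquad a=g'(u)\;,\qquad p=\partial_tu\;.
\]
As in \cite{GIP}, define the remainder $v$ by
\begin{equation}\label{e:ansatz}
u=f\prec X+v\;.
\end{equation}
For the heat equation, $v$ has more than one derivative and can be multiplied by $\xi\in\cC^{-1-\kappa}$. Here $v$ contains a free wave, so it is never smoother than its initial value.

Following \cite[Section~2]{CFX}, we complete $f\prec\nabla X$ to the full product $f\nabla X$. This gives
\begin{equation}\label{e:A}
\nabla u-f\nabla X=\nabla v+\Lambda f\;,\qquad\Lambda f:=\nabla f\prec X-f\succeq\nabla X\;.
\end{equation}
Integration by parts against the flux $\nabla X$ then yields
\begin{equation}\label{e:ibp}
\Delta u-f\Delta X=\dv(\nabla u-f\nabla X)+\nabla f\cdot\nabla X=\Delta v+\dv\Lambda f+\nabla f\cdot\nabla X\;.
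\end{equation}
We express the last two terms through $\nabla f$ alone. Let $J=\Delta^{-1}\dv$, and for a vector field $F$ define
\begin{equation}\label{e:B}
\begin{split}
\cB_0F&:=\dv(F\prec X)-\dv(JF\circ\nabla X)-F\succ\nabla X-JF\succ\Delta X\;,\\
\cB F&:=\cB_0F+F\cdot\nabla X\\
&\phantom{:}=\dv(F\prec X)-\dv(JF\circ\nabla X)+F\preceq\nabla X-JF\succ\Delta X\;.
\end{split}
\end{equation}
Para-products of two vectors are contracted. The function $J\nabla f$ differs from $f$ by a constant, which does not contribute because $X$ has no low modes. Hence $\cB_0\nabla f=\dv\Lambda f$, and the right hand side of \eqref{e:ibp} equals $\Delta v+\cB\nabla f$. The cancellation of $F\succ\nabla X$ in \eqref{e:B} will be needed for the smoothing estimate.

By the chain rule and \eqref{e:A},
\[
\nabla f=a\nabla v+a\Lambda f+af\nabla X\;.
\]
The counterterm pairs with the last summand, since
\[
\cB(af\nabla X)-Caf=\cB_0(af\nabla X)+afZ\;.
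\]
With the notation
\begin{equation}\label{e:S}
\cS(a,f):=\cB(a\Lambda f)+\cB_0(af\nabla X)+afZ\;,\qquad\cT q:=\jb{\nabla}(q\prec X)\;,
\end{equation}
we arrive at the system
\[
\partial_tv=p-\jb{\nabla}^{-1}\cT(ap)\;,\qquad\partial_tp=\Delta v+\cB(a\nabla v)+\cS(a,f)+f\zeta-\mu u^3\;.
\]
For the complex unknown $\psi=v+i\jb{\nabla}^{-1}p$, it reads
\begin{equation}\label{e:psi}
(\partial_t+i\jb{\nabla})\psi=\cF(\psi)\;,
\end{equation}
where
\begin{equation}\label{e:F}
\jb{\nabla}\cF(\psi)=-\cT(ap)+i\big(\cB(a\nabla v)+\cS(a,f)+f\zeta+v-\mu u^3\big)\;.
\end{equation}

In the limit of white noise, the only term that is not defined at a fixed time is $\cB(a\nabla v)$. The terms $\cT(ap)$ and $\cS(a,f)$ are defined, but Bony's estimates place them only in spaces of slightly negative regularity. We recover the missing derivatives from the behaviour in time.

The term $\cS(a,f)$ is obtained by applying time independent operators to functions with some regularity in time. Its high spatial frequencies therefore lie mostly away from the light cone, where the wave operator is elliptic.

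The inputs $a\nabla v$ and $ap$ are instead concentrated near the cone. This plays the role of the two-scale expansion of the remainder in \cite{CFX}. Since $\cB$ and $\cT$ preserve the time frequency $\omega$, the dangerous interactions map the circle $|k|\approx|\omega|$ to itself. On a shell around this circle, $\cB$ and $\cT$ are random matrices of size $O(|\omega|)$ with entries of order $|\omega|^{-1}$. Their norms decay like a power of $|\omega|$. As a result, the nonlinear part of $\psi$ lies in $H^1$ even when $\psi$ is only in $H^\sigma$.

Finally, let $G(u)=\int_0^ug$. The Hamiltonian of \eqref{e:reg} is
\[
\int_{\T^2}\Big(\frac12p^2+\frac12|\nabla u|^2-G(u)\xi+\frac C2g(u)^2+\frac\mu4u^4\Big)\;.
\]
We have $\int G(u)\xi=\int f\nabla u\cdot\nabla X+\int G(u)\zeta$. Completing the square and using \eqref{e:A}, we see that the Hamiltonian equals
\begin{equation}\label{e:energy}
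\cE=\frac12\|p\|_{L^2}^2+\frac12\|\nabla v+\Lambda f\|_{L^2}^2-\frac12\jb{fZ,f}-\jb{G(u),\zeta}+\frac\mu4\|u\|_{L^4}^4\;.
\end{equation}
This expression makes sense for white noise whenever $\psi\in H^1$, which is the space reached by the smoothing estimate.

\section{Local existence and stability of the solution}\label{sec:local}

\subsection{Setting up the fixed point equation}

The operators $\Lambda$, $\cB_0$, $\cB$ and $\cT$ depend linearly on $X$. For a triple $\Upsilon=(X,\zeta,Z)$, define
\begin{equation}\label{e:norm}
\begin{split}
\|\Upsilon\|_\cY={}&\|X\|_{\cC^{1-\kappa}}+\|\zeta\|_{L^\infty}+\|Z\|_{\cC^{-\kappa}}\\
&+\sup_{j,j'\ge1}(j+j')^{\frac15}\big(\|\Pi_j\cB\,\Pi_{j'}\|_{\rm op}+\|\Pi_j\cT\,\Pi_{j'}\|_{\rm op}\big)\;.
\end{split}
\end{equation}
By \eqref{e:para_Lq}, we can fix $c_g\in(0,1]$ such that $\|X\|_{\cC^{1-\kappa}}\le c_g$ implies
\begin{equation}\label{e:small}
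\|g'\|_{L^\infty}\|w\prec X\|_{L^q}\le\tfrac12\|w\|_{L^q}\;,\qquad q\in\{2,\infty\}\;.
\end{equation}
As in \cite{GUZ,CFX}, this smallness will be achieved by removing enough low modes from $X$.

\begin{defn}\label{d:noise}
A smooth enhanced noise is a triple $(X,\zeta,|\nabla X|^2-C)$, where $C\in\R$, the functions $X$ and $\zeta$ are real and smooth, $\hat X(k)=0$ for $|k|<8$, and $\|X\|_{\cC^{1-\kappa}}\le c_g$. We let $\cY_M$ be the closure under \eqref{e:norm} of the set of smooth enhanced noises of norm at most $M$.
\end{defn}

In Sections~\ref{sec:local} and~\ref{sec:global}, all enhanced noises belong to $\cY_M$. Implicit constants may depend on $M$, $g$, $\mu$ and the exponents. We first invert the ansatz.

\begin{lem}\label{lem:Gamma}
Let $E$ be the real space $L^\infty$, or $H^\gamma$ with $0\le\gamma<1-\kappa$. The map $u\mapsto u-g(u)\prec X$ is a bijection of $E$, and its inverse $\Gamma_X$ satisfies
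\begin{gather*}
\|\Gamma_Xv\|_E\lesssim1+\|v\|_E\;,\\
\|\Gamma_{X_1}v_1-\Gamma_{X_2}v_2\|_E\lesssim\|v_1-v_2\|_E+(1+\|v_2\|_E)\|X_1-X_2\|_{\cC^{1-\kappa}}\;.
\end{gather*}
The same bounds hold for the map itself.
\end{lem}

\begin{proof}
By \eqref{e:small}, the map $u\mapsto v+g(u)\prec X$ is a contraction on $L^2$ and on $L^\infty$. The fixed points $u_i=\Gamma_{X_i}v_i$ satisfy
\begin{equation}\label{e:u_diff}
u_1-u_2=v_1-v_2+\big(g(u_1)-g(u_2)\big)\prec X_1+g(u_2)\prec(X_1-X_2)\;.
\end{equation}
The bounds in these two spaces follow by absorbing the second term. The bounds in $H^\gamma$ then follow from $\|w\prec X\|_{H^\gamma}\lesssim\|w\|_{L^2}\|X\|_{\cC^{1-\kappa}}$. The same estimates apply directly to the forward map.
\end{proof}

For $\psi\in\cX^{\sigma,b}$, we now define
\begin{equation}\label{e:dictionary}
v=\operatorname{Re}\psi\;,\qquad p=\jb{\nabla}\operatorname{Im}\psi\;,\qquad u(t)=\Gamma_Xv(t)\;.
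\end{equation}
We define $\cF(\psi)$ by \eqref{e:F} with $a=g'(u)$ and $f=g(u)$. Here $\cB(a\nabla v)$ means the sum $\sum_{K,N}P_K\cB P_N(a\nabla v)$. We will see that this sum converges as a space-time distribution. Each summand is defined at fixed times, so the restriction of $\cF(\psi)$ to an open time interval depends only on the restriction of $\psi$.

\begin{defn}\label{d:sol}
A solution on a compact interval $I$ is an element $\psi\in\cX^{\sigma,b}(I)$ that satisfies \eqref{e:psi} in the sense of distributions in the interior of $I$. A global solution is a solution on every compact interval. We also refer to the pair $(u,p)$ in \eqref{e:dictionary} as the solution.
\end{defn}

\begin{thm}\label{thm:local}
There exists $c\in(0,1]$ with the following property. Let $A\ge1$, $\|\psi(0)\|_{H^\sigma}\le A$ and $\tau=cA^{-12}$. Then there is a solution on $[-\tau,\tau]$ with initial value $\psi(0)$. Its nonlinear part $\cD(t)=\psi(t)-S(t)\psi(0)$ lies in $C([-\tau,\tau];H^1)$, with norm $\lesssim A$. Two such solutions, driven by $\Upsilon_1$ and $\Upsilon_2$, satisfy
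\begin{equation}\label{e:smoothing}
\sup_{|t|\le\tau}\|\cD_1(t)-\cD_2(t)\|_{H^1}\lesssim\|\psi_1(0)-\psi_2(0)\|_{H^\sigma}+A\|\Upsilon_1-\Upsilon_2\|_\cY\;.
\end{equation}
On any interval, a solution is determined by its value at one time.

If $\Upsilon$ is smooth, then every solution $(u,\partial_tu)\in C(I;\cH^\sigma)$ of \eqref{e:reg}, with noise $-\Delta X+\zeta$ and constant $C$, is a solution in the sense of Definition~\ref{d:sol}.
\end{thm}

\subsection{Some preliminary lemmas}

We begin with bounds at a fixed time. By Lemma~\ref{lem:Bony}, for $\kappa<\gamma<1$,
\begin{equation}\label{e:Lambda_bound}
\Lambda:H^\gamma\to H^{\gamma-\kappa}\;,\qquad\Lambda:\cC^\gamma\to\cC^{\gamma-\kappa}\;,\qquad\cB_0:H^{-2\kappa}\to H^{-3\kappa}\;,
\end{equation}
with norms $\lesssim\|X\|_{\cC^{1-\kappa}}$. For $\cR\in\{\cB,\cT\}$ and $0<\alpha<2$, we also have
\begin{equation}\label{e:dyadic}
\|P_K\cR P_N\|_{\rm op}\lesssim\max(K,N)^{1-\alpha}\|X\|_{\cC^\alpha}\;.
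\end{equation}
To see this, use the last line of \eqref{e:B}. In the terms with $\prec$ or $\circ$, only blocks of $X$ at frequencies comparable to $\max(K,N)$ contribute, and the derivatives cost at most one power of this frequency. In the term $JF\succ\Delta X$ we have $K\sim N$, the operator $J$ gains $N^{-1}$, and the low frequencies of $\Delta X$ cost $N^{2-\alpha}$.

Taking $\alpha=\frac65$ in \eqref{e:dyadic} shows that the last term in \eqref{e:norm} is finite and continuous on smooth functions. Taking $\alpha=1-\kappa$ and summing shows that
\begin{equation}\label{e:B_static}
\|\cB F\|_{H^{-r}}\lesssim\|X\|_{\cC^{1-\kappa}}\|F\|_{H^r}\;.
\end{equation}

The next lemma is the only place where the shell bounds in \eqref{e:norm} are used.

\begin{lem}\label{lem:cone}
For $\cR\in\{\cB,\cT\}$, the series $\sum_{K,N}P_K\cR P_N$ converges in the operator norm from $\cX_\pm^{-r,\eta}$ to $\cX^{0,-\eta}$, and
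\[
\|\cR w\|_{\cX^{0,-\eta}}\lesssim\|\Upsilon\|_\cY\|w\|_{\cX_\pm^{-r,\eta}}\;.
\]
The difference of the operators for two noises satisfies the same bound with $\|\Upsilon_1-\Upsilon_2\|_\cY$.
\end{lem}

\begin{proof}
Since $\cR$ commutes with the Fourier transform in time, we may fix $\omega$. Put
\[
W_\pm=\jb{\omega\pm\jb{\nabla}}^{-\eta}\;,\qquad\bar N=\max(K,N)\;,\qquad L=\bar N^{1/6}\;.
\]
Let $Q_\pm$ be the sum of the projections $\Pi_j$ with $|\omega\pm j|\le L$. There are at most $2L+1$ of them, and $\|W_\pm(1-Q_\pm)\|_{\rm op}\lesssim L^{-\eta}$.

A block $\Pi_jP_K\cR P_N\Pi_{j'}$ vanishes unless $j+j'\sim\bar N$. By orthogonality of the shells and \eqref{e:norm},
\[
\|Q_+P_K\cR P_NQ_\pm\|_{\rm op}\lesssim L\bar N^{-1/5}\|\Upsilon\|_\cY=\bar N^{-1/30}\|\Upsilon\|_\cY\;.
\]
The remaining parts of $W_+P_K\cR P_NW_\pm$ contain a factor $1-Q_+$ on the left or $1-Q_\pm$ on the right. By \eqref{e:dyadic}, their norm is $\lesssim L^{-\eta}\bar N^\kappa\|\Upsilon\|_\cY$. Therefore
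\[
\big\|W_+P_K\cR P_NW_\pm\jb{\nabla}^r\big\|_{\rm op}\lesssim\bar N^{r+\kappa-\frac1{72}}\|\Upsilon\|_\cY\;,
\]
uniformly in $\omega$. Since $r+\kappa<\frac1{72}$, this is summable over dyadic $K$ and $N$. The last claim follows from linearity in $X$.
\end{proof}

We next show that multiplication by a coefficient preserves some concentration near the cone.

\begin{lem}\label{lem:mult}
We have $\|aw\|_{\cX_\pm^{-r,\eta}}\lesssim\|a\|_{\cM_2^{1/8}}\|w\|_{\cX_\pm^{-r,b}}$.
\end{lem}

\begin{proof}
Normalise both norms on the right to be one. Let $a=\sum_La_L$ be a smooth Littlewood--Paley decomposition in $(\omega,k)$, so that $\|a_L\|_{L^2_tL^\infty_x}\lesssim L^{-1/8}$. Let $w=\sum_Kw_K$, where $\jb{\omega\pm\jb{k}}\sim K$ on the support of $\hat w_K$. The Cauchy--Schwarz inequality in $\omega$ gives $\|w_K\|_{L_t^\infty H^{-r}}\lesssim K^{\frac12-b}$.

By Bernstein's inequality and interpolation between $L^2$ and $H^1$, multiplication by $a_L(t)$ has norm $\lesssim L^r\|a_L(t)\|_{L^\infty}$ on $H^r$. By duality the same holds on $H^{-r}$. Since $k\mapsto\jb{k}$ is Lipschitz, the Fourier transform of $a_Lw_K$ is supported where $|\omega\pm\jb{k}|\lesssim K+L$. Hence
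\[
\|a_Lw_K\|_{\cX_\pm^{-r,\eta}}\lesssim(K+L)^\eta L^{r-\frac18}K^{-\frac14}\;.
\]
This is summable because $\eta+r<\frac18$.
\end{proof}

\begin{lem}\label{lem:static}
Let $a$ and $f$ be supported in $|t|\le2$, and let $(q_1,q_2)$ be $(3,6)$ or $(6,3)$. Then
\[
\|\cS(a,f)\|_{\cX^{0,-\eta}}\lesssim\|a\|_{\cM_{q_1}^{1/8}}\|f\|_{\cM_{q_2}^{1/8}}\;.
\]
The difference for two noises satisfies the same bound with the extra factor $\|\Upsilon_1-\Upsilon_2\|_\cY$.
\end{lem}

\begin{proof}
We first check that $\Lambda$ maps $\cM_q^{1/8}$ to $\cM_q^{1/10}$. If $f$ has norm one, then $\|P_Nf\|_{L^q_tL^\infty_x}\lesssim N^{-1/8}$. So $f$ is bounded in $L^q_t\cC^{\frac1{10}+\kappa}$, and \eqref{e:Lambda_bound} controls $\Lambda f$ and its spatial increments. If $h$ is a shift in time, then $D_h$ commutes with $\Lambda$, and
\[
\|D_h\Lambda f\|_{L^q_tL^\infty_x}\lesssim\|D_hf\|_{L^q_t\cC^{2\kappa}}\lesssim\sum_NN^{2\kappa}\min(|h|,N^{-1})^{\frac18}\lesssim|h|^{\frac18-2\kappa}\;.
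\]
This proves the mapping property.

It follows that $af$ and $a\Lambda f$ are bounded in $\cM_2^{1/10}$. This space embeds into $H_t^rH_x^r$, because $2r<\frac1{10}$. By \eqref{e:Lambda_bound}, \eqref{e:B_static} and Lemma~\ref{lem:Bony}, the three time independent operators
\[
F\mapsto\cB F\;,\qquad w\mapsto\cB_0(w\nabla X)\;,\qquad w\mapsto wZ
\]
are bounded from $H^r$ to $H^{-r}$. Hence $\cS(a,f)$ is bounded in $H^r_tH_x^{-r}$. This space embeds into $\cX^{0,-\eta}$, since $\jb{k}\lesssim\jb{\omega}\jb{\omega+\jb{k}}$ and $r\le\eta$. The last claim holds because each term is multilinear in $X$ and $Z$.
\end{proof}

For the rest of this subsection, take $\psi_1,\psi_2\in\cX^{\sigma,b}$ and $\Upsilon_1,\Upsilon_2\in\cY_M$. Define $v_i$, $p_i$, $u_i$ by \eqref{e:dictionary}, and put
\begin{equation}\label{e:Ad}
A=1+\|\psi_1\|_{\cX^{\sigma,b}}+\|\psi_2\|_{\cX^{\sigma,b}}\;,\qquad d=\|\psi_1-\psi_2\|_{\cX^{\sigma,b}}+A\|\Upsilon_1-\Upsilon_2\|_\cY\;.
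\end{equation}

\begin{lem}\label{lem:coeff}
For $\phi\in\{g,g'\}$, we have
\[
\|\chi\phi(u_i)\|_{\cM_6^{1/8}}\lesssim A\;,\qquad\|\chi\phi(u_1)-\chi\phi(u_2)\|_{\cM_3^{1/8}}\lesssim Ad\;.
\]
\end{lem}

\begin{proof}
Fix $h=(h_0,h')$ with $0<|h|\le1$. For a function $w$ on space-time, define two functions of $t$ by
\[
|w|_*=\|w(t)\|_{L^\infty}+\|w(t+h_0)\|_{L^\infty}\;,\qquad[w]=|h|^{-\frac18}\|D_hw(t)\|_{L^\infty}\;.
\]
Set
\[
A_h=1+\sum_{i=1}^2\big(|v_i|_*+[v_i]\big)\;,\qquad d_h=|v_1-v_2|_*+[v_1-v_2]+A_h\|X_1-X_2\|_{\cC^{1-\kappa}}\;.
\]
Since $|\omega|+|k|\lesssim\jb{k}\jb{\omega+\jb{k}}$, we have
\[
\|D_h\psi\|_{\cX^{\sigma-1/8,\,b-1/8}}\lesssim|h|^{\frac18}\|\psi\|_{\cX^{\sigma,b}}\;.
\]
Moreover $\sigma-\frac18>\frac56$ and $b-\frac18>\frac12$. So \eqref{e:Strichartz} gives, uniformly in $h$,
\begin{equation}\label{e:L6}
\|A_h\|_{L^6([-3,3])}\lesssim A\;,\qquad\|d_h\|_{L^6([-3,3])}\lesssim d\;.
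\end{equation}

We now work at a time $t$ for which $A_h$ is finite. Lemma~\ref{lem:Gamma} gives $|u_i|_*\lesssim A_h$ and $|u_1-u_2|_*\lesssim d_h$. Para-products commute with translations, so
\[
D_h(w\prec X)=(D_hw)\prec X+w(\cdot+h)\prec D_hX\;.
\]
By \eqref{e:para_Lq}, the last term is bounded in $L^\infty$ by $C|h|^{1/8}|w|_*\|X\|_{\cC^{1-\kappa}}$. Together with \eqref{e:small} and \eqref{e:ansatz}, this yields $[u_i]\le\frac12[u_i]+CA_h$. Thus $[u_i]\lesssim A_h$, and
\[
|\phi(u_i)|_*+[\phi(u_i)]\lesssim A_h\;.
\]

For differences, write $\phi(u_1)-\phi(u_2)=(u_1-u_2)\int_0^1\phi'(u_2+\theta(u_1-u_2))\,{\rm d}\theta$. Since $\phi''$ is bounded,
\begin{equation}\label{e:phi_diff}
[\phi(u_1)-\phi(u_2)]\le\|\phi'\|_{L^\infty}[u_1-u_2]+CA_hd_h\;.
\end{equation}
We apply $D_h$ to \eqref{e:u_diff}, and use \eqref{e:small} and \eqref{e:phi_diff} with $\phi=g$. This gives $[u_1-u_2]\le\frac12[u_1-u_2]+CA_hd_h$. Inserting the result into \eqref{e:phi_diff}, we obtain
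\[
|\phi(u_1)-\phi(u_2)|_*+[\phi(u_1)-\phi(u_2)]\lesssim A_hd_h\;.
\]
The lemma follows from \eqref{e:L6} and H\"older's inequality in time.
\end{proof}

Let $\cF^\chi(\psi)$ be given by \eqref{e:F} with $a=\chi g'(u)$ and $f=\chi g(u)$, and with $v-\mu u^3$ multiplied by $\chi$. It agrees with $\cF(\psi)$ for $|t|<1$.

\begin{prop}\label{prop:F}
In the notation \eqref{e:Ad}, with $\cF_i^\chi$ built from $\Upsilon_i$, we have
\[
\|\cF_i^\chi(\psi_i)\|_{\cX^{1,-\eta}}\lesssim A^3\;,\qquad\|\cF_1^\chi(\psi_1)-\cF_2^\chi(\psi_2)\|_{\cX^{1,-\eta}}\lesssim A^2d\;.
\]
\end{prop}

\begin{proof}
We bound the right hand side of \eqref{e:F} in $\cX^{0,-\eta}$.

The functions $\nabla v_i$ and $p_i$ lie in $\cX_+^{-r,b}+\cX_-^{-r,b}$, with norms $\lesssim A$ and differences $\lesssim d$. By Lemmas~\ref{lem:mult} and~\ref{lem:coeff}, the products $a_i\nabla v_i$ and $a_ip_i$ lie in $\cX_+^{-r,\eta}+\cX_-^{-r,\eta}$, with norms $\lesssim A^2$ and differences $\lesssim A^2d$. Lemma~\ref{lem:cone} now controls $\cB(a\nabla v)$ and $\cT(ap)$.

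For $\cS(a,f)$, Lemmas~\ref{lem:static} and~\ref{lem:coeff} give the bounds $A^2$ and $A^2d$. In the difference estimate, the factor that is a difference is placed in $\cM_3^{1/8}$, and the other factor in $\cM_6^{1/8}$.

By Lemma~\ref{lem:Gamma}, we have $\|u_i\|_{L_t^\infty H^\sigma}\lesssim A$ and $\|u_1-u_2\|_{L^\infty_tH^\sigma}\lesssim d$. Since $H^\sigma\subset L^6$, the remaining terms $f\zeta+\chi(v-\mu u^3)$ satisfy the claimed bounds in $L^2_{t,x}\subset\cX^{0,-\eta}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:local}}

Let $\cI_\tau$ be the truncated Duhamel operator of Lemma~\ref{lem:linear}. Consider the map
\[
\psi\longmapsto\chi(t)S(t)\psi(0)+\cI_\tau\cF^\chi(\psi)\;,
\]
where $\psi(0)$ is the given initial value. The first term has norm at most $C_0A$ in $\cX^{\sigma,b}$. On the ball of radius $2C_0A$, Proposition~\ref{prop:F} and \eqref{e:Duhamel} give
\begin{equation}\label{e:contraction}
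\|\cI_\tau\cF^\chi(\psi)\|_{\cX^{1,b}}\lesssim c^{\frac16}A\;,\qquad\|\cI_\tau\cF_1^\chi(\psi_1)-\cI_\tau\cF_2^\chi(\psi_2)\|_{\cX^{1,b}}\lesssim c^{\frac16}d\;,
\end{equation}
because $\tau^{1/6}A^2=c^{1/6}$. For small $c$ the map is a contraction of this ball, and its fixed point is a solution on $[-\tau,\tau]$. For two fixed points, \eqref{e:contraction} implies
\[
d\lesssim\|\psi_1(0)-\psi_2(0)\|_{H^\sigma}+A\|\Upsilon_1-\Upsilon_2\|_\cY\;.
\]
The bounds on $\cD$ now follow from \eqref{e:contraction} and $\cX^{1,b}\subset C_b(\R;H^1)$.

For uniqueness, suppose that two solutions on $I$ agree at some time, which we may take to be $0$. Let $I'=I\cap[-\tau',\tau']$. Fix an extension $\tilde\psi$ of $\psi_1$, and let $e$ be an extension of $(\psi_2-\psi_1)|_{I'}$ whose norm is at most twice the restriction norm. Since $\cF$ is local in time,
\[
\psi_2-\psi_1=\cI_{\tau'}\big(\cF^\chi(\tilde\psi+e)-\cF^\chi(\tilde\psi)\big)\qquad\text{on }I'\;.
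\]
Hence $\|\psi_2-\psi_1\|_{\cX^{\sigma,b}(I')}\le C(\tau')^{1/6}\|\psi_2-\psi_1\|_{\cX^{\sigma,b}(I')}$, with $C$ independent of $\tau'$. The set of times where the two solutions agree is therefore open and closed in $I$.

Finally, let $\Upsilon$ be smooth and let $(u,\partial_tu)\in C(I;\cH^\sigma)$ solve \eqref{e:reg}. The chain rules $\partial_tg(u)=g'(u)\partial_tu$ and $\nabla g(u)=g'(u)\nabla u$ hold by mollification, using \eqref{e:composition} and the Sobolev product rule. So the computation in Section~\ref{sec:overview} applies, and $\psi$ satisfies \eqref{e:psi}. In this case
\[
\cF(\psi)=-(\partial_tf)\prec X+i\jb{\nabla}^{-1}\big(v+\Delta(f\prec X)+f\xi-Caf-\mu u^3\big)\;,
\]
which lies in $L^\infty(I;H^1)$ because $X$ and $\xi$ are smooth. By Lemma~\ref{lem:linear}, $\psi\in\cX^{\sigma,b}(I)$. \qed

\section{The energy and global existence}\label{sec:global}

For $\psi\in H^1$, define $\cE(\psi)$ by \eqref{e:energy} and \eqref{e:dictionary}, with $f=g(u)$. We first record the properties of the energy that we need.

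\begin{lem}\label{lem:energy}
There exists $\lambda>0$ such that $\cE_*=\cE+\lambda(1+\|u\|_{L^2}^2)$ satisfies
\begin{equation}\label{e:coercive}
1+\|\psi\|_{H^1}^2\lesssim\cE_*(\psi)\lesssim(1+\|\psi\|_{H^1})^4\;.
\end{equation}
If $A\ge1$ and $\|\psi_i\|_{H^1}\le A$, then the energies for the noises $\Upsilon_1$ and $\Upsilon_2$ satisfy
\begin{equation}\label{e:E_Lip}
|\cE_{*,1}(\psi_1)-\cE_{*,2}(\psi_2)|\lesssim A^3\big(\|\psi_1-\psi_2\|_{H^1}+A\|\Upsilon_1-\Upsilon_2\|_\cY\big)\;,
\end{equation}
and the same holds for $\cE$. There is also a constant $C_1$ such that every solution from Theorem~\ref{thm:local} with $\psi(0)\in H^1$ satisfies
\begin{equation}\label{e:conservation}
\cE(\psi(t))=\cE(\psi(0))\;,\qquad\cE_*(\psi(t))\le e^{C_1|t|}\cE_*(\psi(0))\;.
\end{equation}
\end{lem}

\begin{proof}
Lemma~\ref{lem:Gamma} gives $\|f\|_{H^{1/2}}\lesssim1+\|v\|_{H^{1/2}}$. By \eqref{e:Lambda_bound} and Lemma~\ref{lem:Bony},
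\[
\|\Lambda f\|_{L^2}^2+|\jb{fZ,f}|+|\jb{G(u),\zeta}|\lesssim1+\|v\|_{H^{1/2}}^2\le1+\|v\|_{L^2}\|v\|_{H^1}\;.
\]
We also have $\|\nabla v+\Lambda f\|_{L^2}^2\ge\frac12\|\nabla v\|_{L^2}^2-\|\Lambda f\|_{L^2}^2$ and $\|v\|_{L^2}\lesssim1+\|u\|_{L^2}$. Since $\mu\ge0$ and $\|\psi\|_{H^1}^2=\|v\|_{H^1}^2+\|p\|_{L^2}^2$, Young's inequality gives the lower bound in \eqref{e:coercive} for large $\lambda$. For the upper bound we use in addition that $\|u\|_{L^4}\lesssim1+\|v\|_{H^\sigma}$.

Let $d'$ denote the bracket in \eqref{e:E_Lip}. Lemma~\ref{lem:Gamma} and \eqref{e:composition} give
\[
\|u_1-u_2\|_{H^\sigma}\lesssim d'\;,\qquad\|f_1-f_2\|_{H^{1/2}}\lesssim Ad'\;.
\]
Inserting these bounds into each term of \eqref{e:energy} proves \eqref{e:E_Lip}.

For smooth $\Upsilon$, the condition $\psi(0)\in H^1$ means that $(u,p)(0)\in H^1\times L^2$. By Theorem~\ref{thm:local}, the solution is then the usual finite energy solution of \eqref{e:reg}. It conserves the Hamiltonian, which equals $\cE$. Consequently
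\[
\Big|\frac{\rm d}{{\rm d}t}\cE_*\Big|=2\lambda|\jb{u,p}|\lesssim\cE_*\;,
\]
and \eqref{e:conservation} follows. For general $\Upsilon\in\cY_M$, take smooth approximations and keep $\psi(0)$ fixed. The solutions converge in $C([-\tau,\tau];H^1)$ by \eqref{e:smoothing}, and \eqref{e:E_Lip} allows us to pass to the limit.
\end{proof}

\begin{thm}\label{thm:global}
Let $s_0=1-\frac1{3100}$ and $s\in(s_0,1)$. For every $\Upsilon\in\cY_M$ and $\psi(0)\in H^s$, the solution is global and belongs to $C(\R;H^s)$. For all $T,R\ge1$, there exists $C_{T,R}$ such that solutions with initial norm at most $R$ satisfy, for $|t|\le T$,
\begin{gather*}
\|\psi(t)\|_{H^s}\le C_{T,R}\;,\\
\|\psi_1(t)-\psi_2(t)\|_{H^s}\le C_{T,R}\big(\|\psi_1(0)-\psi_2(0)\|_{H^s}+\|\Upsilon_1-\Upsilon_2\|_\cY\big)\;.
\end{gather*}
If $\psi(0)\in H^1$, then $\psi\in C(\R;H^1)$ and $\cE(\psi(t))$ is constant.
\end{thm}

\begin{proof}
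We treat positive times, as negative times are handled in the same way. Let $K$ be large. Let $z(0)$ be the projection of $\psi(0)$ onto the modes $\jb{k}>K$, and set
\[
z(t)=S(t)z(0)\;,\qquad y(t)=\psi(t)-z(t)\;.
\]
For $K$ large enough,
\[
\|z(t)\|_{H^\sigma}\le RK^{\sigma-s}\le1\;,\qquad\|y(0)\|_{H^1}\le RK^{1-s}\;.
\]
By \eqref{e:coercive}, $\cE_*(y(0))\le C_2R^4K^{4(1-s)}$ for some constant $C_2$. Define
\[
B=e^{C_1(T+1)}\big(C_2R^4K^{4(1-s)}+1\big)\;,\qquad A=C_3B^{1/2}\;.
\]
Here $C_3$ is chosen, using \eqref{e:coercive}, so that $\cE_*(y)\le B$ implies $1+\|y\|_{H^1}\le A$. Let $\tau=cA^{-12}$ and $t_n=n\tau$. We show by induction that, as long as $t_n\le T+1$, the solution exists up to time $t_n$ and $\cE_*(y(t_n))\le B$.

Suppose that this holds for the indices $0,\dots,n$. Then $\psi(t_n)$ and $y(t_n)$ both have $H^\sigma$ norm at most $A$. So $\psi$ extends to $[t_n,t_{n+1}]$, and the solution $\tilde\psi$ with $\tilde\psi(t_n)=y(t_n)$ exists on the same interval. Since $z$ is a free wave, $y-\tilde\psi$ is exactly the difference of the nonlinear parts of $\psi$ and $\tilde\psi$. Theorem~\ref{thm:local} therefore gives, on this interval,
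\[
\|y(t)-\tilde\psi(t)\|_{H^1}\lesssim RK^{\sigma-s}\;,\qquad\|y(t)\|_{H^1}+\|\tilde\psi(t)\|_{H^1}\lesssim A\;.
\]
We apply \eqref{e:conservation} to $\tilde\psi$ and then use \eqref{e:E_Lip}. This yields
\[
\cE_*(y(t_{n+1}))\le e^{C_1\tau}\cE_*(y(t_n))+CA^3RK^{\sigma-s}\;.
\]
The same bound holds for the earlier steps. If $t_{n+1}\le T+1$, there are at most $(T+1)A^{12}/c$ steps, and hence
\[
\cE_*(y(t_{n+1}))\le e^{C_1(T+1)}\Big(\cE_*(y(0))+C'(T+1)RA^{15}K^{\sigma-s}\Big)\;.
\]
Now $A\lesssim_{T,R}K^{2(1-s)}$ and $\sigma-s=(1-s)-r$, so
\[
A^{15}K^{\sigma-s}\lesssim_{T,R}K^{31(1-s)-r}\;.
\]
The exponent is negative because $s>s_0$. We can thus fix $K$, independently of $n$, of the data and of $\Upsilon\in\cY_M$, so that the last term in the bracket is at most one. This closes the induction.

We conclude that $\|\psi(t)\|_{H^s}\le\|y(t)\|_{H^1}+R\lesssim A+R$ on $[0,T]$. Given this bound, Theorem~\ref{thm:local} applies on consecutive intervals of a fixed length. Since $S(t)$ is an isometry of $H^s$, iterating \eqref{e:smoothing} gives the Lipschitz estimate. Iterating the $H^1$ bound on $\cD$ and \eqref{e:conservation} gives the last claim.
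\end{proof}

\section{Convergence of the enhanced noise}\label{sec:stochastic}

For dyadic $m\ge8$ and $\delta\in(0,1]$, define $\Upsilon_\delta=(X_\delta,\zeta_\delta,Z_\delta)$ by
\begin{equation}\label{e:lift}
X_\delta=\sum_{N>m}(-\Delta)^{-1}P_N\xi_\delta\;,\qquad\zeta_\delta=\sum_{N\le m}P_N\xi_\delta\;,\qquad Z_\delta=|\nabla X_\delta|^2-C_\delta\;.
\end{equation}

\begin{thm}\label{thm:stochastic}
For every $m$, there is a random triple $\Upsilon$, not depending on $\rho$, such that almost surely
\[
\|\Upsilon\|_\cY+\sup_{0<\delta\le1}\delta^{-\kappa/8}\|\Upsilon_\delta-\Upsilon\|_\cY<\infty\;.
\]
Moreover, almost surely $\sup_\delta\|X_\delta\|_{\cC^{1-\kappa}}\le c_g$ for all sufficiently large $m$.
\end{thm}

\begin{proof}
Almost surely $\xi\in\cC^{-1-\kappa/2}$, and
\[
\|X_\delta\|_{\cC^{1-\kappa}}\lesssim m^{-\kappa/2}\|\rho\|_{L^1}\|\xi\|_{\cC^{-1-\kappa/2}}\;.
\]
This proves the last claim. Now fix $m$ and let $\theta=\kappa/4$. We will define $\Upsilon_0$ without reference to $\rho$, and prove that for all $q<\infty$ and $\delta,\delta'\in[0,1]$,
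\begin{equation}\label{e:moments}
\E\|\Upsilon_\delta-\Upsilon_{\delta'}\|_\cY^q\lesssim_q\epsilon^q\;,\qquad\epsilon:=|\delta-\delta'|^\theta\;.
\end{equation}
The map $\delta\mapsto\Upsilon_\delta$ is continuous on $(0,1]$ by the remark after \eqref{e:dyadic}. So the theorem follows from \eqref{e:moments} and Kolmogorov's criterion, with $\Upsilon=\Upsilon_0$.

Let $\hat\xi(k)$ be the coefficients of $\xi$ in the orthonormal basis $e^{ik\cdot x}/2\pi$, so that $\E\hat\xi(k)\hat\xi(l)=\mathbf 1_{k+l=0}$. We use throughout that
\[
|\hat\rho(\delta k)-\hat\rho(\delta'k)|\lesssim\epsilon\jb{k}^\theta\;.
\]

\medskip\noindent\emph{The linear terms.}
Define $X_0$ and $\zeta_0$ by \eqref{e:lift} with $\xi_0=\xi$. The function $\zeta_\delta$ has finitely many modes, so its contribution to \eqref{e:moments} is immediate. For $X_\delta$ we have
\[
\E|P_N(X_\delta-X_{\delta'})(x)|^2\lesssim\epsilon^2N^{2\theta-2}\;.
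\]
The bound in $\cC^{1-\kappa}$ follows from the equivalence of Gaussian moments and Besov embedding.

\medskip\noindent\emph{The Wick ordered term.}
The constant $\E|\nabla X_\delta|^2-C_\delta$ is a finite sum over $0<|k|\le2m$, and is smooth in $\delta\in[0,1]$. The centred part $\mathring Z_\delta$ of $Z_\delta$ lies in the second Wiener chaos. We define $\mathring Z_0$ by the same chaos expansion with $\hat\rho$ replaced by $1$, and add the limiting constant to obtain $Z_0$. By Wick's formula,
\[
\E|P_N(\mathring Z_\delta-\mathring Z_{\delta'})(x)|^2\lesssim\epsilon^2\sum_{|k+l|\le2N}\jb{k}^{2\theta-2}\jb{l}^{2\theta-2}\lesssim\epsilon^2N^{4\theta}\;.
\]
Since $2\theta<\kappa$, hypercontractivity and Besov embedding give the bound in $\cC^{-\kappa}$.

\medskip\noindent\emph{The random matrices.}
Let $\cR$ be $\cT$ or one of the two components of $\cB$. Its matrix in the Fourier basis has entries $\beta(k,l)\,|k-l|^2\hat X(k-l)$, where $\beta$ is deterministic and
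\[
|\beta(k,l)|\lesssim(\jb{k}+\jb{l})^{-1}\;.
\]
Indeed, in the terms with $\prec$ or $\circ$ we have $|k-l|\gtrsim\jb{k}+\jb{l}$ and $|\beta|\lesssim|k-l|^{-1}$. In the term with $\succ$ we have $\jb{k}\sim\jb{l}$ and $|\beta|\lesssim\jb{l}^{-1}$.

Fix $j,j'\ge1$ and put $n=j+j'$. Let $U$ be the block $\Pi_j\cR\,\Pi_{j'}$ built from $X_\delta-X_{\delta'}$. Its entries are $\tilde\beta(k,l)\hat\xi(k-l)$ with $|\tilde\beta|\lesssim\epsilon n^{\theta-1}$, and each index ranges over a shell with $O(n)$ lattice points. Therefore
\begin{align*}
\E\|U\|_{\rm op}^4&\le\E\operatorname{tr}\big((UU^*)^2\big)\\
&\lesssim\epsilon^4n^{4\theta-4}\sum_{k,k',l,l'}\Big|\E\Big(\hat\xi(k-l)\,\overline{\hat\xi(k'-l)}\,\hat\xi(k'-l')\,\overline{\hat\xi(k-l')}\Big)\Big|\;.
\end{align*}
The three Wick pairings force $k=k'$, $l=l'$ and $k+k'=l+l'$ respectively. Each constraint determines one index from the other three, so the sum is $O(n^3)$. All moments of the norm of a Gaussian vector are comparable, and so
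\[
\big(\E\|U\|_{\rm op}^q\big)^{1/q}\lesssim_q\epsilon\,n^{\theta-\frac14}\;.
\]
Since $\frac15+\theta-\frac14<0$, the quantities $n^{q/5}\E\|U\|_{\rm op}^q$ can be summed over $j$ and $j'$ when $q$ is large. This controls the last term in \eqref{e:norm} and proves \eqref{e:moments}.
\end{proof}

\appendix

\section{Para-products and linear estimates}\label{sec:app}

Let $(P_N)_{N=1,2,4,\dots}$ be a smooth radial Littlewood--Paley decomposition on $\T^2$. The symbol of $P_1$ is supported in $|k|\le2$, and for $N\ge2$ the symbol of $P_N$ is supported in $N/2\le|k|\le2N$. Set
\[
w\prec z=z\succ w=\sum_{K\le N/8}P_Kw\,P_Nz\;,\qquad w\circ z=\sum_{N/4\le K\le4N}P_Kw\,P_Nz\;.
\]
We write $\preceq$ for $\prec+\,\circ$ and $\succeq$ for $\succ+\,\circ$. The following estimates can be found in \cite[Chapter~2]{BCD}.

\begin{lem}\label{lem:Bony}
Let $E^\gamma$ denote either $H^\gamma$ or $\cC^\gamma$. The bound
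\[
\|w\star z\|_{E^{\gamma+\alpha}}\lesssim\|w\|_{E^\gamma}\|z\|_{\cC^\alpha}
\]
holds for $\star={\prec}$ if $\gamma<0$, for $\star={\succ}$ if $\alpha<0$, and for $\star=\circ$ if $\gamma+\alpha>0$. In particular, multiplication by an element of $\cC^{-\kappa}$ maps $H^r$ to $H^{-2\kappa}$.

If $\gamma_1,\gamma_2<1$ and $\gamma_1+\gamma_2>0$, then the product is continuous from $H^{\gamma_1}\times H^{\gamma_2}$ to $H^{\gamma_1+\gamma_2-1}$.
\end{lem}

Summing over the blocks of $z$ gives, for $1\le q\le\infty$,
\begin{equation}\label{e:para_Lq}
\|w\prec z\|_{L^q}\lesssim\|w\|_{L^q}\|z\|_{\cC^{1/2}}\;.
\end{equation}
For Lipschitz $\phi$ and $0\le\gamma\le1$, one has $\|\phi(u)\|_{H^\gamma}\lesssim1+\|u\|_{H^\gamma}$. We apply this to $\phi'$ in the integral formula preceding \eqref{e:phi_diff}, and use the product rule. For $\phi\in\{g,g'\}$, this gives
\begin{equation}\label{e:composition}
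\|\phi(u_1)-\phi(u_2)\|_{H^{1/2}}\lesssim\big(1+\|u_1\|_{H^\sigma}+\|u_2\|_{H^\sigma}\big)\|u_1-u_2\|_{H^\sigma}\;.
\end{equation}

\begin{lem}\label{lem:linear}
Let $\gamma\in\R$ and $\beta>\frac12$. Then $\cX^{\gamma,\beta}\subset C_b(\R;H^\gamma)$ and $\|\chi(t)S(t)w\|_{\cX^{\gamma,\beta}}\lesssim\|w\|_{H^\gamma}$. For $0<\tau\le1$, the operator
\[
\cI_\tau F(t)=\chi(t/\tau)\int_0^tS(t-t')F(t')\,{\rm d}t'
\]
satisfies
\begin{equation}\label{e:Duhamel}
\|\cI_\tau F\|_{\cX^{\gamma,b}}\lesssim\tau^{1-b-\eta}\|F\|_{\cX^{\gamma,-\eta}}=\tau^{\frac16}\|F\|_{\cX^{\gamma,-\eta}}\;.
\end{equation}
If $\gamma>\frac56$ and $I$ is a bounded interval, then
\begin{equation}\label{e:Strichartz}
\|w\|_{L^6(I;L^\infty)}\lesssim\|w\|_{\cX^{\gamma,\beta}}\;.
\end{equation}
\end{lem}

\begin{proof}
For the first two statements see \cite[Section~2.6]{Tao}, and for \eqref{e:Duhamel} see \cite[Lemma~2.1]{GTV}. The estimate
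\[
\|S(t)w\|_{L^6(I\times\T^2)}\lesssim\|w\|_{H^{1/2}}
\]
follows from Strichartz's estimate for the Klein--Gordon equation on $\R^2$ \cite{Str} and finite speed of propagation. For $\gamma>\frac56$ we have $W^{\gamma-1/2,6}\subset L^\infty$. So \eqref{e:Strichartz} follows from the transfer principle \cite[Lemma~2.9]{Tao}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} R.~Allez and K.~Chouk. The continuous Anderson Hamiltonian in dimension two. arXiv:1511.02718.

\bibitem{BCD} H.~Bahouri, J.-Y.~Chemin and R.~Danchin. \emph{Fourier Analysis and Nonlinear Partial Differential Equations}. Springer, 2011.

\bibitem{BDZ} N.~Barashkov, F.~C.~De~Vecchi and I.~Zachhuber. Invariant Gibbs measure for Anderson NLW. Preprint, 2023.

\bibitem{Bou96} J.~Bourgain. Invariant measures for the 2D-defocusing nonlinear Schr\"odinger equation. \emph{Comm. Math. Phys.} 176 (1996).

\bibitem{Bou98} J.~Bourgain. Refinements of Strichartz' inequality and applications to 2D-NLS with critical nonlinearity. \emph{Int. Math. Res. Not.} (1998).

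\bibitem{Bou02} J.~Bourgain. On random Schr\"odinger operators on $\Z^2$. \emph{Discrete Contin. Dyn. Syst.} 8 (2002).

\bibitem{CFW} A.~Chandra, G.~de~Lima~Feltes and H.~Weber. A priori bounds for 2-d generalised parabolic Anderson model. arXiv:2402.05544.

\bibitem{CLO} A.~Chapouto, J.~Li and T.~Oh. Fourier restriction norm method adapted to controlled paths: stochastic wave equations. arXiv:2607.07618.

\bibitem{CDST} X.~Chen, A.~Deya, J.~Song and S.~Tindel. Hyperbolic Anderson model 2: Strichartz estimates and Stratonovich setting. \emph{Int. Math. Res. Not.} (2023).

\bibitem{CFX} Y.~Chen, B.~Fehrman and W.~Xu. Periodic homogenisation for two dimensional generalised parabolic Anderson model. arXiv:2401.05718.

\bibitem{DF} R.~C.~Dalang and N.~E.~Frangos. The stochastic wave equation in two spatial dimensions. \emph{Ann. Probab.} 26 (1998).

\bibitem{DW} A.~Debussche and H.~Weber. The Schr\"odinger equation with spatial white noise potential. \emph{Electron. J. Probab.} 23 (2018).

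\bibitem{ES} S.~Esquivel and F.~Schwarzfischer. A priori bounds for the generalized parabolic Anderson model in the full subcritical regime. arXiv:2608.22911.

\bibitem{GTV} J.~Ginibre, Y.~Tsutsumi and G.~Velo. On the Cauchy problem for the Zakharov system. \emph{J. Funct. Anal.} 151 (1997).

\bibitem{GIP} M.~Gubinelli, P.~Imkeller and N.~Perkowski. Paracontrolled distributions and singular PDEs. \emph{Forum Math. Pi} 3 (2015).

\bibitem{GKO} M.~Gubinelli, H.~Koch and T.~Oh. Paracontrolled approach to the three-dimensional stochastic nonlinear wave equation with quadratic nonlinearity. \emph{J. Eur. Math. Soc.} 26 (2024).

\bibitem{GUZ} M.~Gubinelli, B.~Ugurcan and I.~Zachhuber. Semilinear evolution equations for the Anderson Hamiltonian in two and three dimensions. \emph{Stoch. PDE: Anal. Comp.} 8 (2020).

\bibitem{Hai} M.~Hairer. A theory of regularity structures. \emph{Invent. Math.} 198 (2014).

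\bibitem{HL} M.~Hairer and C.~Labb\'e. A simple construction of the continuum parabolic Anderson model on $\R^2$. \emph{Electron. Commun. Probab.} 20 (2015).

\bibitem{MZ} A.~Mouzard and I.~Zachhuber. Strichartz inequalities with white noise potential on compact surfaces. \emph{Anal. PDE} 17 (2024).

\bibitem{ORSW} T.~Oh, T.~Robert, P.~Sosoe and Y.~Wang. Invariant Gibbs dynamics for the dynamical sine-Gordon model. arXiv:2001.09275.

\bibitem{QT} L.~Quer-Sardanyons and S.~Tindel. The 1-d stochastic wave equation driven by a fractional Brownian sheet. \emph{Stochastic Process. Appl.} 117 (2007).

\bibitem{SSW} W.~Schlag, C.~Shubin and T.~Wolff. Frequency concentration and location lengths for the Anderson model at small disorders. \emph{J. Anal. Math.} 88 (2002).

\bibitem{SZZ1} H.~Shen, R.~Zhu and X.~Zhu. Global well-posedness for 2D generalized parabolic Anderson model via paracontrolled calculus. \emph{Stoch. PDE: Anal. Comp.} 14 (2026).

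\bibitem{SZZ2} H.~Shen, R.~Zhu and X.~Zhu. Global well-posedness for generalized parabolic Anderson model on the whole plane. arXiv:2606.26681.

\bibitem{Str} R.~S.~Strichartz. Restrictions of Fourier transforms to quadratic surfaces and decay of solutions of wave equations. \emph{Duke Math. J.} 44 (1977).

\bibitem{Tao} T.~Tao. \emph{Nonlinear Dispersive Equations: Local and Global Analysis}. CBMS 106, American Mathematical Society, 2006.

\bibitem{Zac} I.~Zachhuber. Finite speed of propagation for the 2- and 3-dimensional multiplicative stochastic wave equation. arXiv:2110.08086.

\bibitem{Zin} Y.~Zine. Hyperbolic sine-Gordon model beyond the first threshold. arXiv:2504.07944.

\end{thebibliography}

\end{document}
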